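\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LD}{\mathcal{L}_D}
\newcommand{\FD}{\mathcal{F}_D}
\newcommand{\Ft}{\mathcal{F}_{3,n}}
\newcommand{\It}{\mathcal{I}_{3,n}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{The Space of Triangles, Six Equations,\\ and a Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}{\bf Abstract}\end{center}

{\small\noindent
Van der Kallen and Magyar realized the Schur module of any three-row diagram
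by means of a line bundle on the singular space of triangles in $\PP^{n-1}$.
They showed that this bundle has no higher cohomology, and that the space is
projectively normal. We give a short proof of their theorem, for all diagrams
and all $n\geq 3$ at once. It uses one Koszul complex, the cohomology of
$\PP^2$, and the classical Borel--Weil--Bott theorem.
}

\bigskip
\noindent{\large\bf Introduction}
\bigskip

\noindent
Our argument rests on three observations.

{\bf Combinatorial:} the incidences between the vertices $p_i$ and the sides
$l_j$ of a triangle form a hexagon,
$$
\begin{array}{ccccc}
l_1 & \mbox{---} & p_2 & \mbox{---} & l_3\\
 |  &            &     &            &  | \\
p_3 & \mbox{---} & l_2 & \mbox{---} & p_1
\end{array}
$$
so each vertex and each side takes part in just two of them.

{\bf Geometric:} let three points and three lines move freely in a plane,
each through its own copy of $\PP^2$. The six incidences cut out the
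triangles as a complete intersection, whose structure sheaf is therefore
resolved by a Koszul complex.

{\bf Algebraic:} because of the hexagon, the Koszul complex lowers the degree
on each $\PP^2$ by at most two, and $\OO_{\PP^2}(d)$ has no higher cohomology
for $d\geq -2$.

\medskip

These observations give the vanishing theorem for triangles in $\PP^2$. When
the plane moves in $\PP^{n-1}$, the Koszul complex can only {\em raise} the
degree on the Grassmannian of planes, and the same proof applies.

The result, Theorem \ref{main} below, is due to van der Kallen and Magyar
\cite[Theorem 1]{KM}, and theirs is the only earlier proof known to us. They
construct a Frobenius splitting from an explicit anticanonical section. They
then apply the vanishing theorem of Mehta and Ramanathan, Ramanathan's
refinement of it for bundles which are not ample, and the normality criterion
of Mehta and Srinivas, which calls for a desingularization. For $n>3$ they
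also use the theory of excellent filtrations. None of these tools is needed
here.

We do retain the elementary parts of their approach, with full proofs: the
fibration over the Grassmannian, the elimination leading to a quadric cone
\cite[\S2.1]{KM}, and Magyar's description of the dual Schur module as the
image of a restriction map \cite{Mag}. The incidence equations in $\PP^2$
have since been studied for arbitrary graphs. Our coordinates are those of
Martin \cite{Mar}, and Conca and Welker's results \cite{CW} imply that for
$n=3$ the six equations generate a prime complete intersection ideal (we do
not use this). Combining a Koszul complex with Bott's theorem is a standard
method, due to Kempf, Lascoux, and Weyman (see \cite{Wey}). Our contribution
is to apply it in an ambient space where no term of the complex has higher
cohomology.

The proof is complete at the end of section \ref{singular}. The remainder
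draws two consequences and extends the theorem to all characteristics.

\bigskip
\noindent{\small
{\bf Contents.}\ \
{\bf 1.} Definitions\ \
{\bf 2.} The Singular space\
{\bf 2.1} Borel--Weil theorem\
{\bf 2.2} Acyclic bundles\
{\bf 2.3} Proof of Theorem \ref{main}\ \
{\bf 3.} Consequences\
{\bf 3.1} Missing columns\
{\bf 3.2} Character formula\ \
{\bf 4.} Appendix: Positive characteristic\ \
References}

\section{Definitions}

Let $V=\CC^n$ with $n\geq 3$, and $G=GL(V)$. A {\em diagram with at most
three rows} is a finite set $D\subset\{1,2,3\}\times\NN$. We regard its
non-empty columns $C_1,\ldots,C_r$ as subsets of $\{1,2,3\}$. The {\em type}
of $D$ is
$$
m=(a_1,a_2,a_3;\ b_1,b_2,b_3;\ c),
$$
where $a_i$, $b_j$, and $c$ count the columns equal to $\{i\}$, to
$\{1,2,3\}\setminus\{j\}$, and to $\{1,2,3\}$. Let $\alpha_D$ and $\beta_D$
be the idempotents, acting on the right of $V^{\otimes D}$, which symmetrize
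along rows and anti-symmetrize along columns. The {\em Schur module} is
$$
S_D=V^{\otimes D}\alpha_D\beta_D\ \subset\
\Lambda_D=V^{\otimes D}\beta_D=\bigotimes_{k=1}^r\ext^{|C_k|}V .
$$

Write $\Gr(d,V)$ for the Grassmannian of $d$-dimensional subspaces, and
$$
(p_1,p_2,p_3,l_1,l_2,l_3,P)\in\Gr(1,V)^3\times\Gr(2,V)^3\times\Gr(3,V)
$$
for a configuration of three points, three lines, and a plane in $\PP^{n-1}$.
The same letters will denote the tautological bundles. For any
$m\in\ZZ^7$, let $\OO(m)$ be the dual of the line bundle
$$
\bigotimes_i p_i^{\otimes a_i}\otimes
\bigotimes_j(\ext^2 l_j)^{\otimes b_j}\otimes(\ext^3P)^{\otimes c}.
$$

The {\em inclusion variety} $\It$ consists of the configurations with
$p_i\subset l_j\subset P$ for all $i\neq j$. Call such a configuration a
{\em general triangle} if $p_1,p_2,p_3$ are spanned by independent vectors
$v_1,v_2,v_3$. These vectors then determine the $l_j$ and $P$, so the general
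triangles form a single $G$-orbit, which is open in $\It$. Its closure is the
{\em space of triangles} $\Ft$. For $D$ of type $m$, we write $\LD$ for the
restriction of $\OO(m)$ to $\Ft$.

Our ambient space will be
$$
Y=\{\,(p_1,p_2,p_3,l_1,l_2,l_3,P)\ \mid\ p_i\subset P,\ l_j\subset P
\mbox{ for all } i,j\,\},
$$
with its projection $\pi:Y\to\Gr(3,V)$. Every bivector in a
three-dimensional space is decomposable. Hence $Y$ is the fiber product over
$\Gr(3,V)$ of six $\PP^2$-bundles: three copies of $\PP(P)$, with
tautological line bundles $p_i$, and three copies of $\PP(\ext^2P)$, with
tautological line bundles $\ext^2l_j$. In particular $Y$ is smooth.

For $i\neq j$, the wedge product $p_i\otimes\ext^2l_j\to\ext^3P$ gives a map
of line bundles
$$
f_{ij}:\ N_{ij}=p_i\otimes\ext^2l_j\otimes(\ext^3P)^*\longrightarrow\OO_Y ,
$$
which vanishes exactly where $p_i\subset l_j$. Let $Z\subset Y$ be the
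subscheme defined by the six $f_{ij}$. Its underlying set is $\It$.

\section{The Singular space}
\label{singular}

\subsection{Borel--Weil theorem}
\label{elementary}

\begin{thm}[van der Kallen--Magyar]
\label{main}
Let $D$ be a diagram with at most three rows.\\
(a) $H^0(\Ft,\LD)\cong S_D^*$ as $G$-modules, and $H^q(\Ft,\LD)=0$ for
$q>0$.\\
(b) $\Ft=\It$, and this variety is irreducible and normal. It is projectively
normal with respect to $\LD$: the ring
$R=\bigoplus_{k\geq0}H^0(\Ft,\LD^{\otimes k})$ is an integrally closed
domain, generated in degree one.
\end{thm}

Two steps of the proof involve no cohomology, and we take them first.

\medskip\noindent
{\bf Claim:} The scheme $Z$ is reduced, irreducible, and normal, of
codimension six in $Y$. Consequently $Z=\It=\Ft$.

\medskip\noindent
A local trivialization of $P$ trivializes both $Y$ and $Z$ over $\Gr(3,V)$,
so for the first assertion we may take $n=3$. A basis of $V$ defines an open
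chart $\CC^{12}\subset Y$, on which
$$
p_i=\langle(1,x_i,y_i)\rangle,\qquad
l_j=\langle(1,0,t_j),(0,1,s_j)\rangle,\qquad
f_{ij}=y_i-s_jx_i-t_j .
$$
Go around the hexagon, starting from $l_1$. The equations
$f_{21},f_{23},f_{13},f_{12},f_{32}$ express $y_2,t_3,y_1,t_2,y_3$ in turn as
polynomials in the other seven coordinates. The last equation $f_{31}$ then
reads
$$
(s_1-s_3)(x_2-x_3)-(s_2-s_3)(x_1-x_3)=0 .
$$
Thus $Z$ meets the chart, as a scheme, in the product of $\CC^3$ and the cone
over a smooth quadric surface. This is a reduced and irreducible hypersurface
in $\CC^7$. Its singular locus has codimension three, so it is normal
\cite[II.8.23]{Hart}. Any two given points of $Z$ both lie in the chart of a
sufficiently general basis, and so $Z$ itself is reduced, irreducible, and
normal, of dimension six.

For any $n$, the general triangles form a non-empty open subset of the
irreducible variety $Z$. They are therefore dense, and the Claim follows.

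\medskip\noindent
{\bf Borel--Weil construction.}

\medskip\noindent
Let $D$ have type $m$. The fiber of $\OO(m)^*$ at any configuration is a line
in $\Lambda_D$. Restricting linear forms to these lines gives $G$-maps
$$
\rho_D:\ \Lambda_D^*\longrightarrow H^0(Y,\OO(m))\longrightarrow
H^0(\Ft,\LD).
$$
At the general triangle with vertices $v_1,v_2,v_3$, the line is spanned by
$$
w(v_1,v_2,v_3)=\bigotimes_{k=1}^r\ \bigwedge_{i\in C_k}v_i .
$$
Symmetric tensors are spanned by pure powers, so $V^{\otimes D}\alpha_D$ is
spanned by the tensors which have one vector $v_i$ in every square of row
$i$. Applying $\beta_D$, we find that $S_D$ is spanned by the
$w(v_1,v_2,v_3)$. Independent triples suffice for this, since they are dense.
A section of $\LD$ is zero exactly when it vanishes at all general triangles,
so the kernel of $\rho_D$ is the annihilator of $S_D$. Hence
\begin{equation}
\label{image}
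\operatorname{Im}\rho_D\cong S_D^* .
\end{equation}
For part (a), it remains to show that $\rho_D$ is onto and that $\LD$ has no
higher cohomology.

\subsection{Acyclic bundles}

Call a sheaf {\em acyclic} if its cohomology vanishes in all positive
degrees. We quote three textbook facts. Here $S_\lambda$ is the classical
Schur functor of a partition $\lambda$.

\begin{prop}
\label{classical}
(i) {\rm (Koszul complex; \cite[II.8.21A, III.7.10A]{Hart})} Let $N$ be a
vector bundle of rank $d$ on a smooth variety $Y$. If a map $N\to\OO_Y$
defines a subscheme $Z$ of pure codimension $d$, then the complex
$$
0\to\ext^dN\to\cdots\to\ext^2N\to N\to\OO_Y\to\OO_Z\to0
$$
is exact.\\
(ii) {\rm (Projective planes; \cite[III.5.1, III Ex.~8.4]{Hart})} Let
$\sigma:\PP(E)\to B$ be the bundle of lines in a vector bundle $E$ of rank
three, and let $d\geq-2$. Then $R^q\sigma_*\OO(d)=0$ for $q>0$, and
$\sigma_*\OO(d)=\Sym^dE^*$, negative symmetric powers being zero.\\
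(iii) {\rm (Borel--Weil--Bott, dominant case; \cite{Bott},
\cite[\S4.1]{Wey})} The bundle $S_\lambda(P^*)$ on $\Gr(3,V)$ is acyclic. If
$\lambda$ has more than three parts it is zero, and otherwise the natural map
$S_\lambda(V^*)\to H^0(\Gr(3,V),S_\lambda(P^*))$ is an isomorphism.
\end{prop}

\begin{lem}
\label{ambient}
If all $a_i,b_j\geq-2$ and $c\geq0$, then $\OO(m)$ is acyclic on $Y$. If $m$
is the type of a diagram $D$, then $\Lambda_D^*\to H^0(Y,\OO(m))$ is onto.
\end{lem}

\pf Consider the functor
$$
F_m(W)=\bigotimes_i\Sym^{a_i}W\otimes\bigotimes_j\Sym^{b_j}(\ext^2W)
\otimes\Sym^c(\ext^3W).
$$
Applying (ii) and the projection formula to each of the six factors of $Y$ in
turn, we get $R^q\pi_*\OO(m)=0$ for $q>0$ and $\pi_*\OO(m)=F_m(P^*)$. Thus
\begin{equation}
\label{push}
H^q(Y,\OO(m))=H^q(\Gr(3,V),F_m(P^*))\qquad\mbox{for all }q .
\end{equation}
Now $F_m$ is a polynomial functor (possibly zero), so by Schur--Weyl duality
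it is a direct sum of functors $S_\lambda$. By (iii), the bundle $F_m(P^*)$ is
acyclic, and $F_m(V^*)$ maps onto its space of sections. Finally, the map
from $\Lambda_D^*$ is the composite of this surjection with the surjection
$\Lambda_D^*\to F_m(V^*)$ which multiplies the factors belonging to equal
columns. \done

\subsection{Proof of Theorem \ref{main}}

By the Claim, Proposition \ref{classical}(i) applies to
$N=\bigoplus_{i\neq j}N_{ij}$ and $Z=\Ft$. Tensoring with $\OO(m)$, where $m$
is the type of $D$, we obtain an exact sequence on $Y$:
\begin{equation}
\label{koszul}
0\to K_6\to\cdots\to K_1\to K_0\to\LD\to0,\qquad
K_d=\bigoplus_{|A|=d}\OO(m_A).
\end{equation}
Here $A$ runs over sets of edges $(i,j)$ of the hexagon, and
$\OO(m_A)=\OO(m)\otimes\bigotimes_{(i,j)\in A}N_{ij}$.

Tensoring with $N_{ij}$ lowers $a_i$ and $b_j$ by one and raises $c$ by one.
Each $p_i$ and each $l_j$ lies on only two edges. Hence the first six entries
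of $m_A$ are at least $-2$, and the last is non-negative. By Lemma
\ref{ambient}, {\em every $K_d$ is acyclic}.

Break (\ref{koszul}) into short exact sequences. The quotient of an acyclic
sheaf by an acyclic subsheaf is acyclic. Working from the left, we see that
the image of every map in (\ref{koszul}) is acyclic. In particular $\LD$ is
acyclic, and (\ref{koszul}) remains exact on global sections. Thus
$H^0(Y,\OO(m))\to H^0(\Ft,\LD)$ is onto, and by Lemma \ref{ambient} so is
$\rho_D$. Together with (\ref{image}), this proves (a).

The first sentence of (b) is contained in the Claim. The ring $R$ is the ring
of regular functions on the total space of $\LD^*$. This space is normal and
irreducible, so $R$ is an integrally closed domain, with $R_0=\CC$. For
$k\geq1$, let $kD$ consist of $k$ copies of $D$ side by side. Then
$\Lambda_{kD}=\Lambda_D^{\otimes k}$ and
$\mathcal{L}_{kD}=\LD^{\otimes k}$, and
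$$
\rho_{kD}(\phi_1\otimes\cdots\otimes\phi_k)
=\rho_D(\phi_1)\cdots\rho_D(\phi_k).
$$
Since $\rho_{kD}$ is onto, $R_k$ is spanned by products of elements of $R_1$.
This proves (b). \done

\section{Consequences}

\subsection{Missing columns}

The {\em configuration variety} $\FD$ is the image of $\Ft$ in
$\prod_k\Gr(|C_k|,V)\subset\PP(\Lambda_D)$. It may differ from $\Ft$ when some
entries of $m$ are zero. The following statement contains
\cite[Lemma 2]{KM}.

\begin{cor}
The variety $\FD\subset\PP(\Lambda_D)$ is projectively normal, and pull-back
is an isomorphism $H^0(\FD,\OO(1))\to H^0(\Ft,\LD)$.
\end{cor}

\pf The homogeneous coordinate ring of $\FD$ is the subalgebra of $R$
generated by the image of $\rho_D$, which is all of $R$. Pull-back is
injective because $\Ft\to\FD$ is a surjection of varieties. It is surjective
because $\rho_D$ factors through it. \done

\subsection{Character formula}

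The character of $S_D$ is computed in \cite{KM} as a sum of rational
functions over torus-fixed points, and Pawlowski \cite[\S7.4]{Paw} gives a
combinatorial algorithm for decomposing $S_D$. The complex (\ref{koszul})
yields an alternating sum of polynomials. Let $h_d$ be the complete symmetric
polynomial of degree $d$, equal to zero for $d<0$. The character of
$F_m(\CC^3)$ is
$$
\chi_m=(z_1z_2z_3)^c\,\prod_i h_{a_i}(z_1,z_2,z_3)\,
\prod_j h_{b_j}(z_2z_3,z_1z_3,z_1z_2).
$$

\begin{cor}
Let $D$ have type $m$. Only partitions $\lambda$ with at most three parts
occur in $S_D$. For these, the multiplicity of $S_\lambda(V)$ is the
coefficient of the Schur polynomial $s_\lambda(z_1,z_2,z_3)$ in
$$
\sum_A(-1)^{|A|}\,\chi_{m_A},
$$
where $A$ runs over all sets of edges of the hexagon.
\end{cor}

\pf The global sections of (\ref{koszul}) form an exact sequence of
$G$-modules. Decompose each $H^0(Y,\OO(m_A))$ by (\ref{push}) and Proposition
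\ref{classical}(iii), and dualize. \done

For example, let $m=(1,1,1;1,1,1;1)$. Only sets of disjoint edges contribute,
and there are $1,6,9,2$ of these, of sizes $0,1,2,3$. For $n=3$ we get
$\dim S_D=3^6-6\cdot3^4+9\cdot3^2-2=322$.

\section{Appendix: Positive characteristic}

Theorem \ref{main} is stated in \cite{KM} over $\CC$, but the proof there
passes through characteristic $p$. Our proof also extends to any
algebraically closed field. In that setting we {\em define} $S_D$ to be the
span of the tensors $w(v_1,v_2,v_3)$ of section \ref{elementary}, so that
$S_D^*$ is the Weyl module of \cite{Mag}.

With this definition, characteristic zero entered the proof of Theorem
\ref{main} only in Lemma \ref{ambient}, to show that $F=F_m$ has the property
$$
(*)\qquad F(P^*)\mbox{ is acyclic, and }
F(V^*)\to H^0(\Gr(3,V),F(P^*))\mbox{ is onto.}
$$
Take $S_\lambda$ to be the characteristic-free Schur functor of \cite{ABW},
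indexed so that $S_{(d)}=\Sym^d$. Then Proposition \ref{classical}(iii) holds
in every characteristic, by Kempf's theorem (\cite{Kempf}; see
\cite[\S4.1]{Wey}), so each $S_\lambda$ satisfies $(*)$. By the long exact
sequence and the snake lemma, $(*)$ is preserved under extensions of
functors. By a theorem of Boffi \cite{Boffi}, a tensor product of Schur
functors has a natural filtration whose quotients are Schur functors. Hence
$(*)$ holds for
$$
F'_m=\bigotimes_iS_{(a_i)}\otimes\bigotimes_jS_{(b_j,b_j)}\otimes S_{(c,c,c)},
$$
where we may assume $m\geq0$, since otherwise $F_m=0$. The functor $F'_m$ is
the quotient of $F_m$ by the Pl\"ucker relations in each factor, and these
relations are trivial in rank three. So $F_m(V^*)\to F'_m(V^*)$ is onto and
$F_m(P^*)=F'_m(P^*)$, which gives $(*)$ for $F_m$.

\begin{thebibliography}{99}

\bibitem{ABW} K. Akin, D. A. Buchsbaum, and J. Weyman, {\em Schur functors
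and Schur complexes}, Adv. Math. {\bf 44} (1982), 207--278.

\bibitem{Boffi} G. Boffi, {\em The universal form of the
Littlewood--Richardson rule}, Adv. Math. {\bf 68} (1988), 40--63.

\bibitem{Bott} R. Bott, {\em Homogeneous vector bundles}, Ann. of Math.
{\bf 66} (1957), 203--248.

\bibitem{CW} A. Conca and V. Welker, {\em Lov\'asz--Saks--Schrijver ideals
and coordinate sections of determinantal varieties}, Algebra Number Theory
{\bf 13} (2019), 455--484; arXiv:1801.07916.

\bibitem{Hart} R. Hartshorne, {\em Algebraic Geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem{KM} W. van der Kallen and P. Magyar, {\em The space of triangles,
vanishing theorems, and combinatorics}, J. Algebra {\bf 222} (1999), 17--50.
Numbering follows arXiv:alg-geom/9601022.

\bibitem{Kempf} G. Kempf, {\em Linear systems on homogeneous spaces}, Ann. of
Math. {\bf 103} (1976), 557--591.

\bibitem{Mag} P. Magyar, {\em Borel--Weil theorem for configuration varieties
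and Schur modules}, Adv. Math. {\bf 134} (1998), 328--366;
arXiv:alg-geom/9411014.

\bibitem{Mar} J. L. Martin, {\em Geometry of graph varieties}, Trans. Amer.
Math. Soc. {\bf 355} (2003), 4151--4169; arXiv:math/0302089.

\bibitem{Paw} B. Pawlowski, {\em A representation-theoretic interpretation of
positroid classes}, arXiv:1612.00097.

\bibitem{Wey} J. Weyman, {\em Cohomology of Vector Bundles and Syzygies},
Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
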